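# Synthesis and model checking for prompt Muller formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompt Muller formulas combine requirements stating that an event recurs with bounded delays. Busatto-Gaston, Oualhadj, Tible and Varacca proved that their model checking problem is coNP-complete. They left open the controller synthesis problem, and a lower bound for the universal model checking of initialized formulas.

We settle both questions. Synthesis is PSPACE-complete, even in stochastic games and for a larger fragment. On an arena with $n$ states the delay $n(n-1)/2$ always suffices, and this is asymptotically optimal. For initialized formulas, synthesis is NP-complete and universal model checking takes linear time, so it is no harder than fair model checking. Finally, we extend the coNP bound to formulas with arbitrary *eventually* and *always* operators, and we show that both complexity bounds meet hardness barriers in the next larger fragments.

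## 1 Introduction

A specification in Linear Temporal Logic (LTL) can be used to check a given system or to build a controller for it. The first task is PSPACE-complete [18] and the second is 2EXPTIME-complete [16], which motivates the search for cheaper fragments. One of them is the *Muller fragment*, whose only temporal operator is "infinitely often". Its model checking problem is coNP-complete [10], becomes polynomial under fairness [17], and its games are PSPACE-complete [2, 13].

**Prompt formulas.** Prompt LTL [14] adds an operator $\mathsf F_P$, read "within $k$ steps", where a single unspecified bound $k$ must work for all runs. Its games are 2EXPTIME-complete, and the least suitable $k$ can be doubly exponential [14, 20].

Busatto-Gaston, Oualhadj, Tible and Varacca [5] introduced the *prompt Muller fragment*, whose only temporal operator is $\mathsf F_P^\infty=\mathsf G\mathsf F_P$. Their main theorem is that its model checking problem is coNP-complete, with or without fairness. They also defined *initialized* formulas, which disregard a finite prefix. For these they placed fair model checking in PTIME and universal model checking in coNP. They asked for a lower bound separating the last two problems, and for a study of synthesis in both fragments.

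**Games.** The closest result on synthesis is due to Marcinkowski and Truderung [15]. They showed that games are in PSPACE when one player's objective is built from $\mathsf F$, $\land$ and $\lor$. Their proof shows that the other player can keep, at each state, the choice made on the first visit. This fails for prompt objectives.

**Example 1.** A server in state $q$ chooses a client $a$ or $b$, serves it, and returns to $q$. Alternating between the clients satisfies $\mathsf F_P^\infty a\land\mathsf F_P^\infty b$ with bound 3. Keeping the first choice satisfies it with no bound.

Boolean combinations of window objectives have also been studied when the window sizes are part of the input. Those games are EXPTIME-complete [4].

**Contributions and organisation.** In Section 3 we solve synthesis for a fragment containing both fragments of [5]. The arenas have controller, adversarial and random states, so universal and fair model checking are special cases. The key step is a reduction to a game of at most $n$ rounds, in which the controller commits to a whole region of the arena at a time. The reduction also gives the optimal bound on $k$, up to lower-order terms.

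In Section 4 we treat initialized formulas. Their universal model checking problem turns out to take linear time, so the lower bound sought in [5] does not exist unless PTIME = NP. In Section 5 we extend the coNP theorem of [5], and we show where both theorems stop.

| | Prompt Muller | Initialized |
|---|---|---|
| Universal model checking | coNP-c [5], also with $\mathsf F,\mathsf G$ (Thm. 20) | linear time (Thm. 19), previously coNP [5] |
| Fair model checking | coNP-c [5], also with $\mathsf F,\mathsf G$ (Thm. 20) | PTIME [5], linear time (Thm. 19) |
| Synthesis | PSPACE-c (Thm. 4) | NP-c (Thm. 19) |

## 2 Preliminaries

**Arenas.** A *labelled transition system* (LTS) $\mathcal S=\langle S,s_{\rm init},T,\mathsf{lbl}\rangle$ is a finite graph with an initial state, whose states are labelled by sets of atomic propositions. Every state has a successor. We write $n=|S|$, and $|\mathcal S|$ for the size of $\mathcal S$. A *run* $\rho=\rho[0]\rho[1]\cdots$ is an infinite path from $s_{\rm init}$. SCC stands for strongly connected component.

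An *arena* is an LTS with a partition $S=S_c\uplus S_a\uplus S_r$. The next state is chosen by the controller in $S_c$, by the adversary in $S_a$, and uniformly at random in $S_r$. Strategies may depend on the history. The controller's strategies are deterministic, and the adversary may randomize.

**Formulas.** Formulas are evaluated at a position of a run, with a bound $k\in\mathbb N$. The operators $\mathsf F$, $\mathsf G$ and $\mathsf F^\infty=\mathsf G\mathsf F$ have their usual meaning. The formula $\mathsf F_P\varphi$ holds at $t$ if $\varphi$ holds somewhere in $[t,t+k]$.

We write $\mathcal L(O_1,\dots,O_j)$ for the formulas built from literals with $\land$, $\lor$ and the listed operators. The prompt Muller fragment is $\mathcal L(\mathsf F_P^\infty)$. An *initialized* formula is a formula $\mathsf F\psi$, where $\psi\in\mathcal L(\mathsf F_P^\infty)$ has all its literals in the scope of some $\mathsf F_P^\infty$. Once such a $\psi$ is true it remains true, so $\mathsf F\psi$ is equivalent to $\mathsf{FG}\psi$. Both fragments are therefore contained in
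$$\mathcal L^*=\mathcal L(\mathsf G,\ \mathsf{FG},\ \mathsf F_P^\infty).$$

**Problem 2 (Synthesis).** A controller strategy *wins $\varphi$ with bound $k$* if, against every adversary, $\varphi$ almost surely holds at position 0 with bound $k$. Given an arena and $\varphi$, decide whether $\varphi$ is *realizable*, that is, whether some strategy wins it with some bound.

The case $S_r=\emptyset$ is a two-player game, and $S_a=\emptyset$ is synthesis in a fair environment. The cases $S=S_a$ and $S=S_r$ are the universal and fair model checking problems of [5].

**Negations.** A *window* is a sequence of $k+1$ consecutive positions. It *contains* a set of states if all these states occur in it. Let $\mathsf W\chi$ hold at $t$ if $\chi$ holds throughout some window starting at or after $t$. Then $\neg\mathsf F_P^\infty\psi$ is equivalent to $\mathsf W\neg\psi$. These are the faulty windows of [5].

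For $\varphi\in\mathcal L^*$ we write $\theta$ for its negation, a formula of $\mathcal L(\mathsf F,\mathsf F^\infty,\mathsf W)$. A formula headed by one of these three operators that holds at some position also holds at all earlier ones. Hence:

**Fact 3.** If $t\le t'$, $\rho[t]=\rho[t']$ and $\theta$ holds at $t'$, then $\theta$ holds at $t$.

**Implementations.** An *implementation* is a finite rooted graph, with all nodes reachable from the root, and a map $p$ from nodes to states. We say that $x$ lies *over* $p(x)$. The root lies over $s_{\rm init}$. A node over $s\in S_c$ has exactly one successor, which lies over a successor of $s$. A node over $s\notin S_c$ has exactly one successor over each successor of $s$, and no other. An implementation describes a controller strategy with finite memory.

For fixed $k$, the runs satisfying $\varphi$ are recognized by a deterministic parity automaton. In a finite turn-based stochastic parity game, a player who wins almost surely can do so with a deterministic memoryless strategy [9]. So every realizable formula is won by some implementation.

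## 3 Prompt Muller formulas

This section proves our main result.

**Theorem 4.**

1. Synthesis for $\mathcal L^*$ is PSPACE-complete. It is already hard for disjunctions of formulas $\mathsf F_P^\infty\neg\alpha$ with $\alpha$ atomic, both when $S_r=\emptyset$ and when $S_a=\emptyset$.
2. A realizable formula of $\mathcal L^*$ can be won with bound $n(n-1)/2$, using $2^{O(n\log n)}$ memory states.
3. There are two-player arenas with $n$ states and realizable prompt Muller formulas that need a bound of at least $n^2/2-O(n^{3/2})$.

The bounds in item 2 do not depend on the formula.

### 3.1 Blocks and scenarios

We first describe the sets in which the environment can keep a run for a long time.

**Definition 5 (Trap).** Let $R\subseteq S$. An *$R$-trap* is a nonempty set $X\subseteq R$ such that every state of $X$ has a successor in $X$, and no controller state of $X$ has a successor in $R\setminus X$.

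The next lemma is the usual attractor construction.

**Lemma 6.** Suppose that $U\subseteq R$ contains no $R$-trap, and that every controller state of $U$ has a successor in $R$. Then $U$ has a linear order with the following properties. Each controller state of $U$ has a successor in $R$ that is smaller or outside $U$. For each other state of $U$, all successors are smaller or outside $U$.

*Proof.* If $U$ is nonempty, it is not an $R$-trap. So it has a state with no successor in $U$, or a controller state with a successor in $R\setminus U$. Make this state the least one, remove it, and continue. ∎

For an arbitrary $U\subseteq R$, a state removed in this way belongs to no $R$-trap inside $U$. The procedure therefore decides in linear time whether $U$ contains an $R$-trap.

**Definition 7 (Block).** A *block* $B$ consists of disjoint sets of states $L_0,L_1,\dots,L_r$, with $r\ge1$. The elements of $L_0$ are its *exits*. The sets $L_1,\dots,L_r$ are nonempty and are its *layers*. Their union $C$ is its *body*. All successors of states in $C\setminus S_c$ must lie in $C\cup L_0$. Write $L_{<j}=L_0\cup\dots\cup L_{j-1}$. Each layer $L_j$ is declared to be of one of two kinds.

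- *Transient*: $L_j=\{s\}$ and some successor of $s$ lies in $L_{<j}$. If $s\in S_a$, all of them do.
- *Recurrent*: every state of $L_j$ has a successor in $L_j$. The successors of its random states lie in $L_j$, and those of its adversarial states lie in $L_j\cup L_{<j}$.

The *traps of $B$* are the $(C\cup L_0)$-traps included in $C$, and the $L$-traps for the recurrent layers $L$.

A block without exits has a recurrent first layer, and this layer is one of its traps.

**Definition 8 (Scenario).** A *scenario* is a sequence of blocks $B_1,\dots,B_m$ with disjoint bodies $C_1,\dots,C_m$ and $s_{\rm init}\in C_1$, together with a recurrent layer $L$ of $B_m$. Put $C_{m+1}=L$. The *traps of stage $i$* are those of $B_i$ if $i\le m$, and the $L$-traps if $i=m+1$.

For each subformula $\chi$ of $\theta$, we define a set $[\chi]_i\subseteq C_i$. A literal gives the states of $C_i$ satisfying it, and $\land,\lor$ give intersection and union. A temporal formula gives $C_i$ if its condition below holds, and $\emptyset$ otherwise.

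- $\mathsf F\chi$: the set $[\chi]_j$ is nonempty for some $j\ge i$.
- $\mathsf W\chi$: the set $[\chi]_j$ contains a trap of stage $j$ for some $j\ge i$.
- $\mathsf F^\infty\chi$: the set $[\chi]_{m+1}$ is nonempty.

The scenario is *bad* if $s_{\rm init}\in[\theta]_1$.

This definition does not mention $k$, and badness can be decided in polynomial time.

**The block game.** The current state is initially $s_{\rm init}$. In each round the controller announces a block. Its body must contain the current state, and its body and exits must avoid all earlier bodies. She loses if she cannot do so. The adversary then picks either an exit, which becomes the current state, or a recurrent layer, which ends the game. The controller wins if the resulting scenario is not bad. There are at most $n$ rounds.

**Proposition 9.** A formula $\varphi\in\mathcal L^*$ is realizable iff the controller wins the block game.

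We prove the two directions in the next two subsections.

### 3.2 From controllers to blocks

Call an implementation *reduced* if, whenever $x$ reaches $y$ and $p(x)=p(y)$, the node $y$ also reaches $x$. The idea of skipping ahead to a later behaviour of a winning strategy comes from [15]. Here it may increase the bound, a loss that Section 3.3 repairs.

**Lemma 10.** Every realizable $\varphi\in\mathcal L^*$ is won by a reduced implementation.

*Proof scheme.* If $x$ and $y$ violate the condition, replace $x$ by $y$. This removes at most one cycle from each run, which can only double the length of a faulty window. The full proof is in Appendix A.

A nonempty set $K$ of nodes is *full* if every successor of a node of $K$ that lies over $p(K)$ belongs to $K$. The set of all nodes is full, and so is each SCC of a reduced implementation. The following layering is in the style of Zielonka's construction [19].

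**Lemma 11.** Let $K$ be full. There is a block $B(K)$ with body $p(K)$, whose exits are the states under the successors of $K$ outside $K$, with the following properties.

1. For each recurrent layer $L$ there is a strongly connected set $K_L\subseteq K$ with $p(K_L)=L$. Each node of $K_L$ has a successor in $K_L$. Its controller and random nodes have all their successors in $K_L$.
2. For each trap $X$ of $B(K)$, there is an infinite path in $K$ over $X$. If $X$ is an $L$-trap for a recurrent layer $L$, there is one in $K_L$.

*Proof.* Let $C=p(K)$. By fullness, the set $L_0$ of exits is disjoint from $C$. Suppose that $L_0,\dots,L_{j-1}$ are built and that $Y=C\setminus L_{<j}$ is nonempty. If some state of $Y$ can form a transient layer, take it as $L_j$.

Otherwise, let $K_Y$ be the set of nodes of $K$ over $Y$. The controller and random states of $Y$ have no successor in $L_{<j}$, and each adversarial state of $Y$ has a successor in $Y$. By fullness, each node of $K_Y$ has a successor in $K_Y$, and controller and random nodes have no other successors. Let $K_L$ be a bottom SCC of the graph induced by $K_Y$, and put $L_j=L=p(K_L)$. Every successor of a node of $K_L$ that lies over $Y$ is in $K_L$. So $L$ is a recurrent layer and item 1 holds.

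For item 2, let $X\subseteq C$ be a $(C\cup L_0)$-trap, and take a node of $K$ over $X$. If it is a controller node, its successor lies over $C\cup L_0$, hence over $X$. Otherwise one of its successors lies over $X$. In both cases this successor is in $K$ by fullness, and we can iterate. For an $L$-trap, the same argument applies inside $K_L$. ∎

Let $K_1,\dots,K_m$ be distinct SCCs of a reduced implementation, where $K_1$ contains the root and an edge leads from each $K_i$ to $K_{i+1}$. The sets $p(K_i)$ are disjoint. We call $B(K_1),\dots,B(K_m)$, with any recurrent layer of the last block, a *scenario of the implementation*.

**Lemma 12.** If a scenario of a reduced implementation is bad, then the implementation wins $\varphi$ with no bound.

*Proof scheme.* In each $K_i$, the adversary visits every node and spends a window in every trap. He repeats this once for each nesting level of $\theta$. He then plays at random in $K_L$. The full proof is in Appendix A.

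*Proof of Proposition 9, forward direction.* Take a reduced winning implementation. The controller keeps a node $x$ over the current state, starting from the root, and announces $B(K)$ for the SCC $K$ of $x$. When the adversary picks an exit, she replaces $x$ by a successor of $K$ over that exit. These announcements are legal because the implementation is reduced. By Lemma 12, no resulting scenario is bad. ∎

### 3.3 From blocks to controllers

Fix a winning strategy in the block game. We turn it into a strategy in the arena. The controller starts by computing her first block. Whenever the run reaches an exit of the current block, she treats it as the adversary's choice and computes the next block.

Let $B$ be the current block, with body $C$. Among the suffixes of the history that lie in $C$, take the longest one whose set of states contains no trap of $B$. Call this set $U$. It can be read from the order of the last visits to the states, as in a latest appearance record [12].

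If $U\ne\emptyset$, let $L_\ell$ be the lowest layer meeting $U$. We fix one order from Lemma 6 for each pair of sets to which that lemma applies. At a state $s\in S_c$, the controller plays as follows.

- (a) If $U=\emptyset$, then $\{s\}$ is a trap, and she takes the self-loop on $s$.
- (b) If $s\in L_\ell$ and $L_\ell$ is transient, she moves to $L_{<\ell}$.
- (c) If $s\in L_\ell$ and $L_\ell$ is recurrent, she moves as in Lemma 6 for $U\cap L_\ell$ and $R=L_\ell$.
- (d) Otherwise she moves as in Lemma 6 for $U$ and $R=C\cup L_0$.

**Lemma 13.** Under this strategy, any $n(n-1)/2+1$ consecutive positions contain a trap of one of the announced blocks.

*Proof.* We first make a claim. *From any time at which $U\neq\emptyset$, and as long as the run stays in this set, $U$ does not change and no state is repeated.*

The set does not change because appending one of its states to the suffix creates no trap, while any longer suffix in $C$ still contains one.

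Suppose that $L_\ell$ is transient. Then every step inside $U$ decreases the order for $(U,C\cup L_0)$, since rule (b) leaves $U$. Suppose now that $L_\ell$ is recurrent. Then that order decreases until the run enters $L_\ell$. From there the run cannot move to a higher layer, and $L_{<\ell}$ is disjoint from $U$. So it stays in $L_\ell$ until it leaves $U$, and the order for $(U\cap L_\ell,L_\ell)$ decreases. This proves the claim.

Now consider an interval of positions containing no trap of an announced block, and let $q$ be the number of distinct states in it. If $q=n$, the last block that it meets has no exits, because exits avoid the current and earlier bodies. The interval then contains the first layer of that block, which is a trap. Hence $q\le n-1$.

Cut the interval before the first occurrence of each state. This gives $q$ pieces, each lying in a single body. The states of the $j$-th piece are among the first $j$ states of the interval. They belong to the value of $U$ at the start of that piece, so they are pairwise distinct by the claim. The interval thus has at most $1+2+\dots+q\le n(n-1)/2$ positions. ∎

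**Lemma 14.** Almost surely, the run eventually stays in one recurrent layer of the last announced block.

*Proof.* The block changes finitely often. In the last block, let $L_j$ be the lowest layer visited infinitely often. By Lemma 13, $U$ only involves the last $n(n-1)/2$ positions. So from some time on, whenever the run is in $L_j$, either $U=\emptyset$ or $\ell=j$. If $L_j$ is recurrent, rules (a) and (c) then keep the run in $L_j$ forever.

Suppose that $L_j=\{s\}$ is transient. If $s\in S_a$, the next state is in $L_{<j}$. If $s\in S_c$, then $\{s\}$ is not a trap, so rule (b) applies and the next state is again in $L_{<j}$. Both cases contradict the choice of $j$. If $s\in S_r$, then $s$ is visited infinitely often while one of its successors is not, an event of probability 0. ∎

**Lemma 15.** Consider a scenario, and a run $\rho$ that goes through its bodies in order and eventually stays in $L$. Suppose that every window of $\rho$ contains a trap of one of the blocks. If $\rho$ satisfies $\theta$, then the scenario is bad.

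*Proof.* Let $\rho$ stay in $L$ from time $t_\infty$ on. A window starting at or after $t_\infty$ contains a trap of $B_m$ included in $L$, and such a trap is an $L$-trap. We prove by induction on $\chi$ that, if $\chi$ holds at $t$, then:

- $\rho[t]\in[\chi]_i$ for the index $i\le m$ with $\rho[t]\in C_i$;
- $\rho[t]\in[\chi]_{m+1}$ if $t\ge t_\infty$.

Literals and Boolean operators are immediate. If $\mathsf F\chi$ holds at $t$, then $\chi$ holds at some $t'\ge t$. This makes $[\chi]_j$ nonempty for some $j\ge i$, and for $j=m+1$ if $t\ge t_\infty$. If $\mathsf F^\infty\chi$ holds, then $\chi$ holds after $t_\infty$, so $[\chi]_{m+1}\neq\emptyset$.

If $\mathsf W\chi$ holds at $t$, then $\chi$ holds throughout a later window. This window contains a trap of some stage $j\ge i$, and one of stage $m+1$ if $t\ge t_\infty$. By induction, the trap is included in the set $[\chi]_j$ of its stage.

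Taking $\chi=\theta$ and $t=0$ gives the result. ∎

*Proof of Proposition 9, backward direction.* Let $k=n(n-1)/2$. By Lemmas 13 and 14, the run almost surely meets the hypotheses of Lemma 15, for a scenario consistent with the winning strategy in the block game. That scenario is not bad, so the run satisfies $\varphi$. ∎

### 3.4 Complexity and optimal bound

The block game has at most $n$ rounds, and its moves and outcome can be checked in polynomial time. It is therefore solved in alternating polynomial time, which is PSPACE [7].

The strategy of Section 3.3 only stores the states through which the blocks were entered and the order of last visits in the current body. Both are sequences of distinct states. This proves item 2 of Theorem 4 and the upper bound in item 1.

For hardness we add self-loops to the standard reduction for generalized reachability [1, 11].

**Lemma 16.** The lower bounds in item 1 of Theorem 4 hold.

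*Proof.* Take a quantified Boolean formula with variables $x_1,\dots,x_m$, in this order, and a conjunction of clauses $c_j$ as its matrix. From a state $q_i$ one moves to one of two literal states, $x_i$ or $\bar x_i$. Each of these has a self-loop and an edge to $q_{i+1}$. The state $q_1$ is initial and $q_{m+1}$ is absorbing.

The controller owns $q_i$ when $x_i$ is universally quantified. The other states are either all adversarial or all random. Label each literal state by the clauses containing it, and let $\varphi=\bigvee_j\mathsf F_P^\infty\neg c_j$.

If the quantified formula is false, the controller can ensure that some clause is never seen, so she wins with bound 0. If it is true, then for every $k$ and every controller strategy, some consistent finite path satisfies all clauses and stays $k+1$ steps in each chosen literal. This path can be obtained with positive probability, and all its extensions violate $\varphi$. ∎

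**Lemma 17.** Item 3 of Theorem 4 holds.

*Proof.* Let $n\ge9$, $g=\lfloor\sqrt n\rfloor$ and $b=\lfloor n/g\rfloor-1$. The controller owns hubs $w_1,\dots,w_g$, and $w_1$ is initial. The successors of $w_j$ form a group $G_j$ of $b$ adversarial states, called targets. Order the targets linearly, with $G_1<\dots<G_g$. Each target has an edge to every smaller target and to every hub. Add unreachable states to reach a total of $n$. With states labelled by their names, let
$$\varphi=\bigwedge_{(t_1,\dots,t_g)\in G_1\times\dots\times G_g}\mathsf F_P^\infty(t_1\lor\dots\lor t_g).$$
This formula says that every window contains a whole group.

It is realizable. A hub occurs in any $gb+1$ consecutive positions, so in a long enough window some hub occurs $b$ times. The controller only has to cycle through the successors of each hub.

The adversary plays in phases $j=1,\dots,g$. In phase $j$, after each choice of the controller at $w_j$, he walks down through all previously visited targets of $G_1,\dots,G_{j-1}$. He then returns to $w_j$, unless $b-1$ targets of $G_j$ have been seen, in which case the next phase starts.

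No group is completed during these phases. If a phase lasts forever, $\varphi$ fails for every bound. Otherwise phase $j$ lasts at least $(j-1)(b-1)^2$ steps. Any winning bound therefore satisfies
$$k\ \ge\ \frac{g(g-1)}2(b-1)^2\ \ge\ \frac{(n-3g)^2}{2}\Big(1-\frac1g\Big)\ =\ \frac{n^2}2-O(n^{3/2}).\qquad∎$$

This completes the proof of Theorem 4.

### 3.5 Systems without a controller

If $S_c=\emptyset$, the reachable part of the system is itself a reduced implementation, and it describes the only controller strategy.

**Corollary 18.** Let $S_c=\emptyset$ and $\varphi\in\mathcal L^*$. The system satisfies $\varphi$ iff none of its scenarios is bad. In that case the bound $n-1$ suffices, and this value is optimal.

*Proof.* One direction is Lemma 12. Conversely, if no scenario is bad, then announcing the blocks $B(K)$ wins the block game, and Section 3.3 applies.

Without controller states, every cycle inside a body is a trap. An interval containing no trap therefore repeats no state. As in Lemma 13, it also misses a state, so it has at most $n-1$ positions. The bound $n-1$ is needed for $\mathsf F_P^\infty\alpha$ on a cycle of length $n$ with one state labelled $\alpha$. ∎

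A counterexample is thus just a path of SCCs with a final layer, whatever the size of the formula.

## 4 Initialized systems

We now turn to formulas that ignore a finite prefix.

**Theorem 19.** Consider the formulas $\varphi=\mathsf{FG}\psi$ with $\psi\in\mathcal L^*$, which include all initialized formulas.

1. Universal and fair model checking can be solved in time $O(|\varphi|\cdot|\mathcal S|)$.
2. Synthesis is NP-complete. It is already hard for initialized formulas, both when $S_r=\emptyset$ and when $S_a=\emptyset$.

Here $\theta$ has the form $\mathsf F^\infty\chi$. A scenario is bad iff $[\chi]_{m+1}\ne\emptyset$, and this depends only on its final layer $L$. We then call $L$ *bad*.

### 4.1 Universal and fair model checking

*Proof of item 1.* By Corollary 18, the system satisfies $\varphi$ iff no block $B(K)$, for $K$ a reachable SCC, has a bad recurrent layer. We read these layers from the construction in Lemma 11.

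Let $S=S_a$. If $K$ contains a cycle, then none of its states has all its successors among the exits, so $K$ is a single recurrent layer. Otherwise $K$ is a single transient layer.

Let $S=S_r$. A recurrent layer is closed under successors, so it is a bottom SCC. Conversely, a bottom SCC has no exits and forms a single recurrent layer.

In both cases we evaluate $\theta$ bottom-up on each relevant SCC. For a subformula $\mathsf W\chi'$, we test whether the set computed for $\chi'$ contains a cycle. Each subformula takes linear time over all SCCs together. ∎

The fair algorithm is essentially that of [5]. What is new is that the same test, run on all reachable SCCs with a cycle, solves the universal problem. The reason is that a run can produce windows on different cycles of an SCC in turn, so there is no need to guess one cycle that refutes several subformulas together.

### 4.2 Synthesis

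*Proof of item 2.* We claim that $\varphi$ is realizable iff there is a block with no exits and no bad recurrent layer whose body contains $s_{\rm init}$. Such a block can be guessed and checked in polynomial time.

If it exists, announcing it wins the block game. Conversely, take a winning implementation and apply Lemma 11 to the set of all its nodes. The resulting block has no exits. If a recurrent layer $L$ were bad, the adversary could reach $K_L$ with positive probability and then make $\theta$ hold almost surely, by Lemma 23 in Appendix A. This proves the claim.

For hardness, take a conjunction of clauses $c_j$. Use the arena of Lemma 16, with $q_{m+1}$ identified with $q_1$ and all states $q_i$ given to the controller. Label each literal state by its name, and let
$$\varphi=\mathsf F\bigwedge_j\ \bigvee_{l\in c_j}\mathsf F_P^\infty\neg\bar l ,$$
where $\bar l$ is the literal opposite to $l$. If the clauses are satisfiable, the controller always picks the literals of a fixed satisfying valuation and wins with bound 0.

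Conversely, suppose that she wins with bound $k$. In the adversarial case, let the adversary stay $k+1$ steps at each visit to a literal. In both cases, almost surely, the run goes around the cycle forever, and each literal entered infinitely often fills infinitely many windows. On such a run, consider the literals $l$ for which $\bar l$ is visited finitely often. No two of them are opposite, and since $\varphi$ holds they meet every clause. ∎

## 5 Larger fragments

### 5.1 Model checking

The coNP bound of [5] extends to a fragment that also contains the $\mathsf F,\mathsf G$ fragment of Sistla and Clarke [18] and all non-prompt Muller formulas. It fails, unless NP = PSPACE, once $\mathsf F_P$ may occur without a $\mathsf G$ directly above it.

**Theorem 20.** Universal and fair model checking are coNP-complete for $\mathcal L(\mathsf F,\mathsf G,\mathsf F_P^\infty)$. Both are PSPACE-hard for $\mathcal L(\mathsf F,\mathsf G,\mathsf F_P)$.

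*Proof scheme.* For the upper bound, each temporal subformula changes its truth value at most once along a run. A long window therefore has a cycle on which no value changes, and this cycle can be pumped. For the lower bound, forbidding two opposite literals within $k$ steps of each other provides a rewritable memory cell. The full proof is in Appendix B.

### 5.2 Synthesis

Known results limit the extensions of Theorem 4. Adding the next operator to $\mathcal L^*$ makes synthesis EXPSPACE-hard [15], and adding $\mathsf F$ makes it 2EXPTIME-hard [2]. Adding $\mathsf F_P$ captures request-response games, since a winning strategy with finite memory bounds the waiting times. These games are EXPTIME-hard [8].

The remaining natural candidate is $\mathsf F^\infty$. Muller formulas and prompt Muller formulas each have PSPACE-complete games, but their combination is harder.

**Theorem 21.** Two-player synthesis is NEXPTIME-hard for conjunctions of a Muller formula and a prompt Muller formula. In particular, it is NEXPTIME-hard for $\mathcal L^*$ extended with $\mathsf F^\infty$.

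*Proof.* Let $\Psi(x,y,x',y')$ be a Boolean formula over four tuples of $m$ variables. Call $f:\{0,1\}^m\to\{0,1\}^m$ a *solution* if $\Psi(a,f(a),b,f(b))$ holds for all $a,b$. Deciding whether a solution exists is NEXPTIME-hard. Indeed, it expresses the tiling of a square of exponential side [3], with $f$ mapping a cell to its tile.

The arena starts with a loop, all of whose states are labelled $\mathit{loop}$. In one round of the loop, the adversary chooses the values of $x_1,\dots,x_m$, and then the controller chooses those of $y_1,\dots,y_m$. Giving value $e$ to variable $v$ means visiting a state $\langle v,e\rangle$.

After each round the adversary may leave the loop for good. He then makes two *queries* $h=1,2$. In query $h$, for each variable $v$ of $x$ and $y$, he chooses one of two states $(v,0)_h$ and $(v,1)_h$, each with a self-loop. The arena ends in an absorbing state.

The Muller formula is
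$$\bigvee_i\big(\mathsf F^\infty\langle x_i,0\rangle\land\mathsf F^\infty\langle x_i,1\rangle\big)\ \lor\ \bigwedge_i\neg\big(\mathsf F^\infty\langle y_i,0\rangle\land\mathsf F^\infty\langle y_i,1\rangle\big).$$
It says that if $x$ is eventually constant, then so is $y$. It holds on every run that leaves the loop.

The prompt Muller formula is the negation of $T_1\land T_2\land\Psi^-$, where
$$T_h=\mathsf W\Big(\mathit{loop}\land\bigwedge_{v,e}\big(\neg\langle v,e\rangle\lor\mathsf W(v,e)_h\big)\Big).$$
To obtain $\Psi^-$, put $\neg\Psi$ in negation normal form. Then replace each literal "$v=e$" by $\mathsf W(v,e)_1$, and each literal "$v'=e$" by $\mathsf W(v,e)_2$.

Let $f$ be a solution. The controller answers $a$ with $f(a)$, which satisfies the Muller formula. Let $k$ be twice the length of a round, so that a window inside the loop includes a whole round. Then $T_h$ implies that query $h$ has the form $(a,f(a))$. Hence $T_1\land T_2$ makes $\Psi^-$ false, and the controller wins.

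Conversely, suppose that a strategy wins with bound $k$. For each $a$ in turn, the adversary repeats $a$ until he has received the same answer in $k+1$ consecutive rounds. This must happen, since otherwise the Muller formula fails. Call this answer $f(a)$. If $\Psi(a,f(a),b,f(b))$ were false for some $a,b$, he could leave the loop and query these two pairs, staying $k+1$ steps in each query state. The run would satisfy $T_1\land T_2\land\Psi^-$. So $f$ is a solution. ∎

## 6 Discussion and conclusion

**The role of fairness.** For both fragments of [5], replacing an adversarial environment by a fair one leaves the complexity unchanged. Model checking is coNP-complete for prompt Muller formulas and linear for initialized ones. Synthesis is PSPACE-complete and NP-complete respectively. Initialization is what lowers the cost, since it removes the need to consider the order in which components are crossed.

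**Future work.** We have not determined the exact worst-case bound, as a gap of $O(n^{3/2})$ remains in Theorem 4. The formulas of Lemma 17 are large, and we do not know whether the constant $1/2$ is attained by formulas of polynomial size. The problem of Theorem 21 is NEXPTIME-hard and in 2EXPTIME [20], and its exact complexity is open.

## A Implementations and their scenarios

**Lemma 22.** Let $\alpha\beta$ and $\alpha w\beta$ be runs, where the finite path $w$ starts with the same state as $\beta$. If $\alpha\beta$ satisfies $\theta$ with bound $2k+1$, then $\alpha w\beta$ satisfies $\theta$ with bound $k$.

*Proof.* We show by induction that a subformula true at a position of $\alpha\beta$ with bound $2k+1$ is true at the corresponding position of $\alpha w\beta$ with bound $k$. The correspondence preserves states and order, which handles every operator except $\mathsf W$. For $\mathsf W$, a sequence of $2k+2$ consecutive positions has $k+1$ consecutive positions within $\alpha$ or within $\beta$, and these remain consecutive.

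If $\alpha$ is nonempty, position 0 corresponds to position 0. Otherwise we conclude by Fact 3. ∎

*Proof of Lemma 10.* Among the implementations that win with some bound, take one with the fewest nodes, and let $k$ be its bound. Suppose that $p(x)=p(y)$, that $x$ reaches $y$, and that $y$ does not reach $x$. Let $w$ be a path from $x$ to a predecessor of $y$.

Redirect to $y$ all edges entering $x$, and make $y$ the root if $x$ was the root. Delete $x$ and all unreachable nodes. This gives a smaller implementation. We show that it wins with bound $2k+1$, which is a contradiction.

Since $y$ does not reach $x$, a path of the new implementation uses the redirection at most once. If it does not use it, it is a path of the old implementation. Otherwise it has the form $\alpha\beta$ with $\beta$ starting at $y$, and $\alpha w\beta$ is a path of the old implementation. Here $\alpha$ is empty if $x$ was the root.

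Suppose that some adversary obtains $\theta$ with bound $2k+1$ and positive probability against the new implementation. If he does so with positive probability on paths without redirection, then he also defeats the old implementation with bound $k$.

Otherwise, since there are countably many prefixes, he does so on the paths $\alpha\beta$ for one fixed $\alpha$. Against the old implementation, he can follow $\alpha w$ to $y$ with positive probability, and then play as he would after $\alpha$. By Lemma 22, he obtains $\theta$ with bound $k$ and positive probability. Both cases contradict the choice of $k$. ∎

In the next lemma, $[\chi]_L$ denotes the set $[\chi]_{m+1}$ of Definition 8, which depends only on $L$.

**Lemma 23.** Let $L$ and $K_L$ be as in Lemma 11, and fix $k$. Suppose that from some time on the path is in $K_L$, and the adversary chooses uniformly among the successors in $K_L$. Then, almost surely, every subformula $\chi$ of $\theta$ holds at every position from that time on whose state is in $[\chi]_L$.

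*Proof.* The path stays in $K_L$, and almost surely it contains every finite path of $K_L$ infinitely often. By Lemma 11, every state of $L$ then occurs infinitely often, and for every $L$-trap $X$ there are infinitely many windows with all their states in $X$. The statement follows by induction on $\chi$. ∎

*Proof of Lemma 12.* Let the bad scenario come from $K_1,\dots,K_m$ and the layer $L$. Fix $k$, and let $d$ be the nesting depth of the temporal operators of $\theta$. Let $x_1$ be the root, and for $i>1$ let $x_i\in K_i$ be a successor of a node of $K_{i-1}$.

By Lemma 11 and strong connectivity, $K_i$ has a closed walk from $x_i$ that visits all its nodes and has, for each trap $X$ of $B(K_i)$, $k+1$ consecutive nodes over $X$. Call it the *tour* of $K_i$. If $K_i$ is a single node without a loop, then its block has no traps, and the tour is that node alone.

Consider the finite path that, for $i=1,\dots,m$, reaches $x_i$ and performs the tour of $K_i$ exactly $d$ times, and that finally moves to $K_L$. The adversary can obtain it with positive probability. Afterwards he plays as in Lemma 23. Let $\rho$ be a resulting run on which the conclusion of that lemma holds. Let $t_{i,0}$ be the time at which the first tour of $K_i$ starts, and $t_{i,e}$ the time at which the $e$-th tour ends.

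We prove the following by induction. *If $\chi$ has depth $e$, $t\in[t_{i,0},t_{i,d-e}]$ and $\rho[t]\in[\chi]_i$, then $\chi$ holds at $t$.*

Literals and Boolean operators are immediate. The case of $\mathsf F^\infty\chi'$ follows from Lemma 23. So do the cases of $\mathsf F\chi'$ and $\mathsf W\chi'$ when the witnessing stage is $m+1$.

Suppose that the witnessing stage is $j$, with $i\le j\le m$. The tour of $K_j$ between times $t_{j,d-e}$ and $t_{j,d-e+1}$ starts at or after $t$, and the induction hypothesis applies to $\chi'$ throughout it. This tour visits every state of $[\chi']_j$, and it spends a window in every trap of stage $j$. It therefore provides the position or the window required by $\chi$.

Taking $\chi=\theta$ and $t=0$ shows that $\rho$ violates $\varphi$. This happens with positive probability, for every $k$. ∎

## B Model checking for larger fragments

We prove Theorem 20. The coNP lower bounds hold already for $\mathcal L(\mathsf F_P^\infty)$ [5].

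### B.1 Membership in coNP

We combine the small model argument of [18] with pumping as in [5]. The negation $\theta$ of $\varphi$ is now in $\mathcal L(\mathsf F,\mathsf G,\mathsf W)$. Let $m$ be the number of its temporal subformulas.

An *annotated state* is a pair $(s,\tau)$, where $\tau$ is a set of temporal subformulas. It *meets* a subformula $\chi$ if $\chi$ evaluates to true when literals are read in $s$ and outermost temporal subformulas are read in $\tau$.

A *certificate* consists of an annotated path $(s_0,\tau_0)\cdots(s_h,\tau_h)$ from $s_{\rm init}$, and a set $Y\ni s_h$ inducing a strongly connected graph with at least one edge. In the fair case, $Y$ must be a bottom SCC. The states of $Y$ are annotated by $\tau_h$. The positions $j\ge i$ and the states of $Y$ are said to be *after* $i$.

We require that $(s_0,\tau_0)$ meets $\theta$, and that for every $i$:

- if $\mathsf G\chi\in\tau_i$, everything after $i$ meets $\chi$;
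- if $\mathsf F\chi\in\tau_i$, something after $i$ meets $\chi$;
- if $\mathsf W\chi\in\tau_i$, some cycle after $i$ meets $\chi$ throughout. This cycle is either in $Y$, or is a factor from $j$ to $j'$ with $i\le j<j'$, $s_j=s_{j'}$ and $\tau_j=\dots=\tau_{j'}$.

These conditions can be checked in polynomial time.

*A certificate refutes every bound.* Fix $k$. For each factor used in the third condition, insert $k+1$ copies of the positions $j,\dots,j'-1$ just before position $j'$. Extend the result by a path in $Y$ that contains every finite path of $Y$ infinitely often. In the fair case, the runs so obtained have positive probability.

The three conditions hold along such a run, with windows in place of cycles. At an original position $i$, the only point to check is that copies inserted after $i$ meet $\chi$ when $\mathsf G\chi\in\tau_i$. This holds because their factor either starts at or after $i$, or satisfies $\tau_j=\tau_i$. An inserted position lies between the original positions $j'-1$ and $j'$ and has their annotation. It inherits the first condition from $j'-1$ and the other two from $j'$. For the positions of the final path in $Y$, the conditions follow from those at $h$.

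By induction on $\chi$, every position that meets $\chi$ satisfies $\chi$. So the run satisfies $\theta$.

*A small certificate exists if every bound fails.* Take a run $\rho$ satisfying $\theta$ with bound $k=n(m+1)$, and let $Y$ be the set of states that it visits infinitely often. In the fair case such runs have positive probability, so we can choose $\rho$ with $Y$ a bottom SCC.

Annotate each position with the temporal subformulas true there. Each of them changes value at most once, so the run splits into at most $m+1$ intervals of constant annotation. Every window therefore includes $n+1$ consecutive positions with the same annotation, and hence a cycle among them.

For each subformula $\mathsf F\chi$ or $\mathsf W\chi$ that is true on a nonempty finite prefix only, mark a witness for the last position of that prefix. This witness is a position, or a cycle of the kind just found. Choose $h$ beyond all marks, such that from $h$ on the annotation is constant and the run stays in $Y$. The subformulas that are true forever have witnesses in $Y$, so we obtain a certificate.

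Mark also the positions 0 and $h$. Whenever positions $j<j'$ carry the same annotated state and none of $j,\dots,j'-1$ is marked, delete $j,\dots,j'-1$. This preserves all conditions. At the end there are at most $m(n+1)+2$ marked positions, separated by gaps of length at most $n(m+1)$. The certificate thus has polynomial size. ∎

### B.2 PSPACE-hardness

We reduce from propositional planning, which is PSPACE-complete [6]. An instance has Boolean variables $x_1,\dots,x_m$, an initial valuation, a partial valuation as its goal, and a set of actions. An action is a pair $(\mathit{pre},\mathit{post})$ of partial valuations. It applies when $\mathit{pre}$ holds, and overwrites the variables in the domain of $\mathit{post}$. The question is whether some sequence of actions, called a plan, reaches the goal.

For a partial valuation $\eta$ and a set $I$ of variables, a *row* for $(\eta,I)$ is an unlabelled state followed by one column for each $x_i\in I$. That column has a state labelled $x_i$ unless $\eta(x_i)=0$, and a state labelled $\bar x_i$ unless $\eta(x_i)=1$. Consecutive columns are fully connected. A row is *complete* if $I$ contains all variables.

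The system starts with a complete row for the initial valuation, which leads to a hub. For each action, a branch leaves the hub and returns to it through three parts:

1. a complete row for $\mathit{pre}$;
2. an unconstrained row on the variables outside the domain of $\mathit{post}$, which can be repeated;
3. a complete row for $\mathit{post}$.

A last branch goes from the hub, through a complete row for the goal, to an absorbing state labelled $\mathit{goal}$. Let
$$\varphi=\mathsf G\neg\mathit{goal}\ \lor\ \mathsf F\bigvee_i(\mathsf F_Px_i\land\mathsf F_P\bar x_i).$$
A run violates $\varphi$ iff it reaches $\mathit{goal}$ and never sees two opposite literals within $k$ steps of each other.

Suppose that a plan exists, and fix $k$. Follow the plan, choosing the current valuation in each row and repeating each middle row $k+1$ times. A variable changes value only after being absent for more than $k$ steps. So this run violates $\varphi$, and it has positive probability.

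Conversely, suppose that some run violates $\varphi$ with bound $2m+3$. Two consecutive rows that both mention a variable must then give it the same value. A variable can therefore change only across the middle rows of an action that overwrites it, and the run describes a plan.

Hence the system satisfies $\varphi$, universally or fairly, iff there is no plan. ∎
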